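\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setenumerate{label=(\roman*)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\epsilon}{\varepsilon}

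\title{Infinitely many spectral gaps for the three-dimensional Hofstadter operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nearest neighbour Hofstadter operator on $\Z^3$ with arbitrary non-zero hopping amplitudes, the isotropic case included. We prove that for a dense $G_\delta$ set of uniform magnetic fields its spectrum has infinitely many gaps, and that every spectral edge is an accumulation point of gaps. In particular, the fields for which the model has a gap with non-zero quantized Hall conductivity form an open and dense set. Only the field is varied. The proof compares two estimates of an averaged Lyapunov exponent: an upper bound coming from the regularity of traces with respect to the magnetic field, and a lower bound at rational fields coming from real algebraic geometry.
\end{abstract}

\section{Introduction, setting and main results}

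A uniform magnetic field with irrational flux breaks the energy band of the square lattice into a Cantor set \cite{Hof,AJ}. On the cubic lattice the motion along the field is not quantized, the magnetic subbands broaden and overlap, and it is not clear that any gap survives. The question matters because a gap is the hypothesis under which the three-dimensional quantum Hall effect is derived \cite{Hal,MK}. Early computations suggested that the isotropic model has no gaps in general \cite{Has,KZ}. Koshino and Aoki \cite{KA} stated the existence of gaps as an open question. From numerical results for strong rational fields and a semiclassical picture, they predicted that gaps appear for fields in general position.

We prove that a generic field opens infinitely many gaps, whatever the non-zero hopping amplitudes are, see Theorem \ref{thm:generic}. No potential is added, and there is no restriction on the strength of the field.

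\medskip

The model and the results are described in the remainder of this section. Section \ref{sec:rational} deals with rational fields and contains the proof of Proposition \ref{prop:edges}, which describes the band edges.

In Section \ref{sec:criterion} we estimate the magnetic derivatives of traces per unit volume, and we deduce a criterion for the existence of a gap somewhere in a two-parameter family of fields. Section \ref{sec:kam} contains the lemma on quasi-periodic cocycles which is needed to apply it.

Theorems \ref{thm:local} and \ref{thm:generic} are proved in Sections \ref{sec:local} and \ref{sec:generic}. The main task there is to verify the criterion in the lowest Landau band which emerges from a band edge.

\subsection{The setting}

We write $\ee(x)=e^{2\pi\iu x}$ and $\T=\R/\Z$. The components of $B\in\R^3$ are the fluxes through the three faces of the unit cell. The magnetic shifts on $\ell^2(\Z^3)$ are
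\[
(U^m\psi)(x)=\ee\big(\tfrac12 B\cdot(m\times x)\big)\psi(x-m),\qquad m\in\Z^3,
\]
and they obey
\begin{equation}\label{eq:ccr}
U^mU^n=\ee\big(B\cdot(m\times n)\big)U^nU^m .
\end{equation}
Let $U_1,U_2,U_3$ be the shifts by the standard basis vectors. We fix $t_1,t_2,t_3\in\R\setminus\{0\}$ and define
\begin{equation}\label{eq:H}
H_B(\kappa)=\sum_{j=1}^3t_j\big(\ee(\kappa_j)U_j+\ee(-\kappa_j)U_j^{-1}\big),\quad \kappa\in\C^3,\qquad H_B=H_B(0).
\end{equation}
A \emph{gap} is a bounded component of $\R\setminus\sigma(H_B)$. An \emph{edge} is an endpoint of a gap or one of the two extreme points of $\sigma(H_B)$. An edge is a \emph{lower edge} if there is no spectrum immediately to its left.

We use the following standard facts, see \cite{Ell,Rie,Bed}. The $U_j$ generate the universal $C^*$-algebra for the relations \eqref{eq:ccr}, so that $\sigma(H_B)$ is $\Z^3$-periodic in $B$. The trace per unit volume $\Tr(A)=\langle\delta_0,A\delta_0\rangle$ is faithful on this algebra. The norm of a fixed polynomial in the $U_j^{\pm1}$ is continuous in $B$. Hence its invertibility is an open condition, and $\sigma(H_B)$ is continuous in the Hausdorff distance. For real $\kappa$, the gauge transformation $U_j\mapsto\ee(\kappa_j)U_j$ is a trace preserving automorphism. In particular $\sigma(H_B)=-\sigma(H_B)$.

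Suppose that $B$ is rational, and let $q$ be the least common denominator of its components. Every irreducible representation then has the form $U_j\mapsto\ee(\kappa_j)u_j$ with $\kappa\in\T^3$, where the $u_j$ are fixed products of powers of the $q\times q$ clock and shift matrices. The trace $\Tr$ is the average over $\kappa$ of the normalized matrix trace. We denote by $\mathsf H_B(\kappa)$ the Bloch matrix, obtained by replacing $U_j$ with $u_j$ in \eqref{eq:H}. We call $B$ \emph{regular} if each of the four numbers $B_1\pm B_2\pm B_3$ has denominator exactly $q$.

\subsection{Main results}

The first statement concerns the band edges at rational fields.

\begin{proposition}\label{prop:edges}
There is a set $\mathcal Q$ of regular fields, dense modulo $\Z^3$, with the following properties. Each $B_0\in\mathcal Q$ equals $v/q$, where $q$ is prime and $v\in\Z^3$ is primitive. If $E_0$ is a lower edge of $\sigma(H_{B_0})$, then:
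\begin{enumerate}
\item $E_0$ is an eigenvalue of $\mathsf H_{B_0}(\kappa)$ for only finitely many $\kappa\in\T^3$.
\item At each of these points the eigenvalue is simple, and its Hessian is positive definite on the plane $v^\perp$.
\end{enumerate}
\end{proposition}

A new gap can be opened next to any such edge by an arbitrarily small change of the field.

\begin{theorem}\label{thm:local}
Let $B_0\in\mathcal Q$, let $E_0$ be a lower edge of $\sigma(H_{B_0})$, and let $\epsilon>0$. There exist a field $B$ with $|B-B_0|<\epsilon$ and energies $E'<E''<E'''$ in $(E_0-\epsilon,E_0+\epsilon)$ such that
\[
E',E'''\in\sigma(H_B),\qquad E''\notin\sigma(H_B).
\]
\end{theorem}

This leads to our main result.

\begin{theorem}\label{thm:generic}
Let $t_1,t_2,t_3$ be any non-zero real numbers.
\begin{enumerate}
\item For all $B$ in a dense $G_\delta$ subset of $\R^3$, every neighbourhood of every edge of $\sigma(H_B)$ contains infinitely many gaps.
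\item For each $N\geq1$, the set of fields for which $H_B$ has at least $N$ gaps is open and dense.
\end{enumerate}
\end{theorem}

\begin{remark}
Some irrational fields have to be excluded. If $t_1=t_2=t_3=1$ and $B=(0,0,b)$, then $\sigma(H_B)$ is the sum of $[-2,2]$ and the two-dimensional Hofstadter spectrum. The latter lies in $[-4,4]$ and contains $0$, so the sum is an interval for every $b$.
\end{remark}

\subsection{The three-dimensional quantum Hall effect}

Let $E$ lie in a gap of $H_B$. By gap labelling and the St\v reda formula \cite{Ell,PSB}, there are $n_0\in\Z$ and $n\in\Z^3$ such that the integrated density of states satisfies
\[
\Tr\big(1_{(-\infty,E]}(H_{B'})\big)=n_0+n\cdot B'
\]
for all $B'$ near $B$. In natural units and up to a sign convention, $n$ is the vector of Hall conductivities $(\sigma_{23},\sigma_{31},\sigma_{12})$. The left-hand side lies in $(0,1)$ and takes different values in different gaps. Thus $n\neq0$, and different gaps have different $n$. By Theorem \ref{thm:generic}, a generic field produces infinitely many distinct Hall plateaus as the Fermi energy varies. Such fields exist in every open cone of directions, and they can be arbitrarily weak.

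\subsection{Comparison with previous results}

The work closest to ours is numerical or heuristic. Gaps were found at particular rational fields in \cite{MK}, for strongly anisotropic hopping in \cite{KAKKO}, and for the isotropic lattice in \cite{KA}. Computations for a related continuum model show a growing number of gaps as the field becomes less symmetric \cite{BDG}. A gap at one field persists for nearby fields, but this says nothing about the rest of the field space. For the isotropic model we know of no earlier proof that the gapped fields are dense, or that some field has infinitely many gaps.

In two dimensions, Cantor spectrum was obtained for generic parameters in \cite{BS}, for Liouville fluxes in \cite{CEY}, and for all irrational fluxes in \cite{AJ}. Recent extensions to other one-frequency operators are \cite{GJY1,GJY2}. The arguments of \cite{BS,CEY} start from the fact that the bands at rational flux do not overlap, and this fails on $\Z^3$. With several frequencies, Cantor spectrum holds for generic small potentials \cite{Eli}, while for large potentials the spectrum can be an interval \cite{GSV}. The multidimensional Cantor spectra of \cite{DFG,HLQZ} come from separable operators. The operator $H_B$ has no small coupling constant and no potential to vary, and for generic $B$ it does not separate.

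We borrow several ideas. The semiclassical analysis near a rational flux follows Helffer and Sj\"ostrand \cite{HS}. The study of Bloch determinants at infinity is in the spirit of \cite{GKT}. The quantized slope in Section \ref{sec:criterion} is an analogue of Avila's acceleration \cite{Av}, and Section \ref{sec:kam} is a version of Eliasson's scheme \cite{Eli,Cha}. As in \cite{AJ,GJY2}, the contradiction is derived from the vanishing of Lyapunov exponents on an interval. Here it is reached by transporting this vanishing, with a very small error, from Diophantine fields to rational ones.

\subsection{Open questions}
\begin{enumerate}
\item We do not prove that the generic spectrum is a Cantor set. Theorem \ref{thm:generic} excludes intervals of spectrum which end at an edge. It does not exclude an interval which is approached by gaps at both ends.
\item Our genericity is in the sense of Baire. We do not know whether Lebesgue almost every field opens a gap, and we obtain no lower bound on the size of the gaps.
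\end{enumerate}

\section{Bloch determinants and band edges at rational fields}\label{sec:rational}

\subsection{Singular points of Fermi surfaces}

Let $B$ be rational with denominator $q$, and put $P_B(\kappa,E)=\det(\mathsf H_B(\kappa)-E)$. This is the value at $w_j^\pm=t_j\ee(\pm\kappa_j)$ of the homogeneous polynomial
\[
\cP(w^+,w^-,E)=\det\Big(\sum_j(w_j^+u_j+w_j^-u_j^{-1})-E\Big).
\]
The derivative $\partial_{\kappa_j}$ corresponds to $2\pi\iu D_j$, where $D_j=w_j^+\partial_{w_j^+}-w_j^-\partial_{w_j^-}$. We say that a monomial has weight $l\in\Z^3$ if each $D_j$ multiplies it by $l_j$.

Conjugation by $u^m=u_1^{m_1}u_2^{m_2}u_3^{m_3}$ multiplies $u_j$ by $\ee((B\times m)_j)$. Therefore
\begin{equation}\label{eq:cov}
u^m\,\mathsf H_B(\kappa)\,(u^m)^{-1}=\mathsf H_B(\kappa+B\times m),\qquad m\in\Z^3,
\end{equation}
and the weight $l$ of every monomial of $\cP$ satisfies $l\times B\in\Z^3$.

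\begin{lemma}\label{lem:singular}
If $B$ is regular, then for each $E$ the equations $P_B=0$, $\nabla_\kappa P_B=0$ have finitely many solutions $\kappa\in\C^3/\Z^3$.
\end{lemma}

\begin{proof}
Fix signs $s_1,s_2,s_3$, and let $X=u_1^{-s_1}u_2^{s_2}$ and $Y=u_1^{-s_1}u_3^{s_3}$. By \eqref{eq:ccr},
\[
XY=\ee(s_2s_3B_1+s_1s_3B_2+s_1s_2B_3)\,YX,
\]
and the factor is a primitive $q$-th root of unity. Conjugating by $X$ and by $Y$, we see that $\det(1+xX+yY)$ is a polynomial in $x^q$ and $y^q$. Its total degree is $q$, so it equals $1+x^q\det X+y^q\det Y$. Hence
\begin{equation}\label{eq:fermat}
\det\Big(\sum_jw_ju_j^{s_j}\Big)=\sum_jw_j^q\det u_j^{s_j}.
\end{equation}

In the variables $z_j=\ee(\kappa_j)$, the solutions form an affine subvariety of $(\C^*)^3$. If it is infinite, it is not compact. Rescaling a divergent sequence of solutions, we obtain in the limit a non-zero point $(w^+,w^-,0)$ at which $w_j^+w_j^-=0$ and $D_j\cP=0$ for all $j$. This contradicts \eqref{eq:fermat}.
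\end{proof}

\subsection{Proof of Proposition \ref{prop:edges}}

For prime $q$, reduction modulo $q$ turns $\cP$ into the $q$-th power of the zero-field dispersion relation. A degenerate edge will then give a solution of the following system.

\begin{lemma}\label{lem:system}
There is $d_0$ such that the following holds in every algebraically closed field $F$ of sufficiently large characteristic. For $T\in(F^*)^3$, let $\Sigma_T$ be the set of $v\in F^3$ for which the system
\begin{equation}\label{eq:system}
c_j^2=\mu^2v_j^2+sT_j,\quad c_jx_j=\lambda v_j\quad(j=1,2,3),\qquad \sum_jv_jx_j=0,\qquad \mu\sum_jv_jx_j^3=0
\end{equation}
has a solution $c,x\in F^3$, $\lambda,\mu,s\in F$ with $x\neq0$ and $(c,\mu)\neq0$. Then some non-zero polynomial of degree at most $d_0$ vanishes on $\Sigma_T$.
\end{lemma}

\begin{proof}
First let $F=\C$, and suppose that $\Sigma_T$ is Zariski dense. We may restrict to those $v$ for which the numbers $v_j^2/T_j$ are non-zero and distinct, and all sums $\sum\pm v_j$ and $\sum\pm v_j^2T_j^{-1/2}$ are non-zero.

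At most one $c_j$ vanishes, since otherwise $\mu=s=0$ and $c=0$. At least two $x_j$ are non-zero, since $\sum v_jx_j=0$. Thus $\lambda\neq0$, all $c_j$ and $x_j$ are non-zero, and
\begin{equation}\label{eq:f}
\sum_jv_j^2/c_j=0 .
\end{equation}
The restrictions on $v$ now exclude $\mu=0$ and $s=0$. After rescaling, $\mu=\lambda=1$ and $x_j=v_j/c_j$.

Since $\Sigma_T$ is dense, such a solution can be chosen holomorphically in $v$ on some open set. We differentiate \eqref{eq:f}, using $2c_j\,dc_j=2v_j\,dv_j+T_j\,ds$:
\[
0=\sum_jx_j(2-x_j^2)\,dv_j-\frac{ds}{2s}\sum_j(v_jx_j-v_jx_j^3).
\]
The last sum vanishes by \eqref{eq:system}, so $x_j^2=2$ for all $j$. Then $\sum v_jx_j=0$ gives $\sum\pm v_j=0$, a contradiction.

So $\Sigma_T$ is never dense. By quantifier elimination, it is described by a fixed finite family of polynomials in $(T,v)$, which gives a degree bound $d_0$ independent of $T$. With this $d_0$, the assertion of the lemma is a first order sentence which holds in $\C$. By the Lefschetz principle, it holds in all algebraically closed fields of large characteristic.
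\end{proof}

\emph{Choice of $\mathcal Q$.} Only finitely many primes are invertible in the finitely generated ring $\Z[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}]$. For every large prime $q$, Chevalley's extension theorem therefore gives a valuation ring $\cO$ of $\C$ in which the $t_j$ are units and $q$ is not. Its residue field $F$ is algebraically closed of characteristic $q$. We denote residues by a bar and set $T_j=\bar t_j^{\,2q}$.

Multiply the polynomial of Lemma \ref{lem:system} by the four forms $v_1\pm v_2\pm v_3$. The product has degree at most $d_0+4$, so it cannot vanish modulo $q$ on a whole cube of $(d_0+5)^3$ consecutive integer points. Let $\mathcal Q$ consist of the fields $v/q$, where $q$ is a large prime, $v$ is primitive, and the product does not vanish at $\bar v$. These fields are regular. They are dense modulo $\Z^3$, because each non-zero class in $(\Z/q\Z)^3$ contains a primitive vector.

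\medskip

\emph{The edge.} Let $B_0=v/q\in\mathcal Q$, and let the lower edge $E_0$ be an eigenvalue of $\mathsf H_{B_0}(\kappa_0)$. The eigenvalues which equal $E_0$ at $\kappa_0$ are at least $E_0$ nearby, and their sum is analytic. Each of them is therefore $E_0+O(|\kappa-\kappa_0|^2)$. It follows that $P=P_{B_0}(\cdot,E_0)$ has a local extremum with value zero at $\kappa_0$. Lemma \ref{lem:singular} gives (i).

For (ii), it is enough to show that the Hessian of $P$ at $\kappa_0$ is definite on $v^\perp$, because a multiple eigenvalue would make this Hessian zero. Suppose that it vanishes on a non-zero real vector $x\perp v$. Since $\kappa_0$ is an extremum, $x$ lies in the kernel of the Hessian, and the third derivative of $P$ along $x$ vanishes as well. Put $D_x=q^{-1}\sum x_jD_j$. At the point $(w^+,w^-,E)$ corresponding to $(\kappa_0,E_0)$ we have
\begin{equation}\label{eq:vanish}
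\cP=D_{x'}\cP=D_{x'}D_x\cP=D_x^3\cP=0\qquad\text{for all }x'\in\C^3 .
\end{equation}
These equations are homogeneous. We rescale each of the vectors $(w^+,w^-,E)$ and $x$ so that its entries lie in $\cO$ and one of them is a unit.

\medskip

\emph{Reduction modulo $q$.} The $q$-th roots of unity reduce to $1$, and $u_j^q=1$ because $q$ is odd. So the matrices $\bar u_j$ commute and are unipotent, and
\[
\bar\cP=\Big(\sum_j(w_j^++w_j^-)-E\Big)^q=\sum_j\big((w_j^+)^q+(w_j^-)^q\big)-E^q .
\]
All weights $l$ of $\cP$ lie in $\Z v+q\Z^3$. If $x'\in\cO^3$ and $v\cdot x'=0$, then $D_{x'}$ multiplies each monomial of $\cP$ by $l\cdot x'/q\in\cO$. For such $x'$ we may thus reduce \eqref{eq:vanish} term by term. The residues $\bar x'$ fill the plane $\bar v^\perp\subset F^3$.

Let $\alpha_j^\pm=(\bar w_j^\pm)^q$ and $c=\alpha^++\alpha^-$. The four equations in \eqref{eq:vanish} give, in this order,
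\[
(\alpha^+,\alpha^-)\neq0,\qquad \alpha^+-\alpha^-=\mu\bar v,\qquad c_j\bar x_j=\lambda\bar v_j,\qquad \mu\sum_j\bar v_j\bar x_j^3=0
\]
for some $\mu,\lambda\in F$. Since $w_j^+w_j^-/t_j^2$ does not depend on $j$, we also have $4\alpha_j^+\alpha_j^-=sT_j$ for some $s\in F$. This is the system \eqref{eq:system}. Hence $\bar v\in\Sigma_T$, contrary to the choice of $\mathcal Q$. \qed

\section{Magnetic derivatives of traces and a criterion for gaps}\label{sec:criterion}

\subsection{Regularity with respect to the field}

Traces of smooth functions of a magnetic Hamiltonian are differentiable in the field even in the absence of a gap, because the field only enters through fluxes across closed loops. This is familiar from gauge covariant perturbation theory, see \cite{Nen} and, for Dirac operators, \cite{CMS}. We need a version with bounds on all derivatives. A function is called Gevrey of order $s$ if its derivatives of order $j$ are bounded by $C^{j+1}(j!)^s$ on compact sets.

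\begin{lemma}\label{lem:gevrey}
Let $Y$ be a self-adjoint polynomial of degree at most two in the $U_j^{\pm1}$, with coefficients independent of $B$. If $f$ is Gevrey of order $2$ on $\R$, then $B\mapsto\Tr(f(Y))$ is Gevrey of order $4$. The bounds are uniform when the coefficients of $Y$ stay bounded.
\end{lemma}

\begin{proof}
After rescaling, $\|Y\|\leq1$ for all $B$. Expand $f=\sum f_nT_n$ in Chebyshev polynomials on $[-1,1]$. Then $|f_n|\leq Ce^{-c\sqrt n}$. The number $\Tr(T_n(Y))$ is a linear combination of the magnetic phases of closed lattice paths of length at most $2n$. It is thus a trigonometric polynomial in $B$ of degree $O(n^2)$, and it is bounded by $1$. By Bernstein's inequality, its derivatives of order $j$ are at most $(Cn^2)^j$. Finally, $\sum_n(Cn^2)^je^{-c\sqrt n}\leq C_1^{j+1}(j!)^4$.
\end{proof}

\subsection{A plane of fields}\label{sec:plane}

Let $a_1,a_2,v$ be a positively oriented basis of $\Z^3$, and let $\gamma=a_1\times a_2$. We assume that $d=\max_j|\gamma_j|$ is attained for exactly one $j$. Let $Q,q_1$ be positive integers such that $q_1$ is coprime to $Q$ and to the four numbers $v_1\pm v_2\pm v_3$. We consider the fields
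\begin{equation}\label{eq:plane}
B(\omega)=q_1^{-1}(Qv-\omega_1a_1-\omega_2a_2),\qquad\omega\in\R^2 .
\end{equation}

Let $r$ be a large prime, and let $\omega=q_1m/r$ with $m\in\Z^2$. Then $B(\omega)$ is regular with denominator $q_1r$, provided that $r$ divides none of the four numbers $s\cdot(m_1a_1+m_2a_2)$, $s=(1,\pm1,\pm1)$. We call such an $\omega$ a \emph{point of level $r$}. No $s$ is parallel to $\gamma$, so only four lines modulo $r$ are excluded. Hence every point of $\R^2$ lies within distance $C/r$ of a point of level $r$.

Modulo $\Z^3$ we have $B(\omega)\times q_1a_1\equiv\omega_2\gamma$ and $B(\omega)\times q_1a_2\equiv-\omega_1\gamma$. At a point of level $r$, \eqref{eq:cov} therefore gives
\begin{equation}\label{eq:period}
P_{B(\omega)}(\kappa+\gamma/r,E)=P_{B(\omega)}(\kappa,E).
\end{equation}

For real $y$ and $E$ define
\[
Z=H_{B(\omega)}(\iu y\gamma)-E,\qquad R(y,E,\omega)=\Tr(\log|Z|).
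\]
By Brown's theorem \cite{Bro}, $\Tr(\log|A(k)|)$ is subharmonic for any holomorphic family $A(k)$ in a finite von Neumann algebra. For $A(k)=H_{B(\omega)}(k\gamma)-E$, this function depends only on $\Im k$ by gauge invariance, and $A(\bar k)=A(k)^*$. So $R$ is convex and even in $y$.

Let $\cR$ be the open set of $(y,E,\omega)$ with $y>0$ for which $Z$ is invertible. On $\cR$ we put
\[
\nu=\pi^{-1}\partial_yR,\qquad \ell(y,E,\omega)=R(0,E,\omega)-R(y,E,\omega)+\pi y\,\nu(y,E,\omega).
\]
Both functions are non-negative, and $\nu$ is non-decreasing in $y$. Moreover $2\pi\nu=\Tr\big((Z^*Z)^{-1}\partial_y(Z^*Z)\big)$ is continuous on $\cR$, as one sees by approximating the inverse with polynomials.

Let $\omega$ have level $r$, and let $k_i\in\C/\Z$ be the zeros of $k\mapsto P_{B(\omega)}(\kappa+k\gamma,E)$, counted with multiplicity. For real $\kappa$ this is a real trigonometric polynomial. Its leading coefficient never vanishes, by the assumption on $\gamma$. Jensen's formula gives
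\[
R(y,E,\omega)-R(0,E,\omega)=\frac{\pi}{q_1r}\int_{\T^3}\sum_i(y-|\Im k_i|)_+\,d\kappa .
\]
On $\cR$ no zero has $|\Im k_i|=y$, so
\begin{equation}\label{eq:jensen}
\nu=\frac{\#\{i:|\Im k_i|<y\}}{q_1r},\qquad 
\ell=\frac{\pi}{q_1r}\int_{\T^3}\sum_{|\Im k_i|<y}|\Im k_i|\,d\kappa .
\end{equation}
Thus $\ell$ is an averaged sum of small Lyapunov exponents. By \eqref{eq:period}, the number of zeros in a strip is a multiple of $r$. By density and continuity, \emph{$\nu$ is locally constant on all of $\cR$, with values in $q_1^{-1}\Z_{\geq0}$}.

\subsection{A lower bound at rational fields}

\begin{lemma}\label{lem:lower}
There is an absolute constant $C_0\geq1$ with the following property. Let $I'$ be a compact interval of positive length, let $O'$ be a closed disc, and let $e^{2\pi y_*}$ be rational. Suppose that $\{y_*\}\times I'\times O'\subset\cR$ and that $\nu>0$ on this set. Then, for all sufficiently large primes $r$ and all $\omega\in O'$ of level $r$,
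\[
\int_{I'}\ell(y_*,E,\omega)\,dE\geq\exp(-r^{C_0}).
\]
\end{lemma}

\begin{proof}
We may assume that $I'$ has rational endpoints. The hypotheses remain true for all hopping vectors $t$ in a small closed box $\mathsf B\subset(\R\setminus\{0\})^3$ with rational corners which contains the given one. Write $P=P_{B(\omega)}$.

\medskip

\emph{Step 1: for each $t\in\mathsf B$ there are $\kappa\in\T^3$ and $E$ in the interior of $I'$ such that $0<|\Im k_i|<y_*$ for some $i$.}

Suppose that all zeros in the strip $|\Im k|<y_*$ are real, for all such $\kappa$ and $E$. By Lemma \ref{lem:singular}, the semialgebraic set $\{P=0,\ \nabla_\kappa P=0\}\subset\T^3\times I'$ has dimension at most one. We can therefore fix $\kappa$ such that the cylinder $(\kappa+\R\gamma)\times I'$ misses it.

For this $\kappa$, all zeros in the strip are simple. Indeed, let $k_0$ have multiplicity $m\geq2$, and choose $j$ with $\partial_{\kappa_j}P\neq0$ at that point. If $\kappa_j$ is shifted by a small real $\epsilon$, the nearby zeros are asymptotic to the solutions of $(k-k_0)^m=c\epsilon$, where $c\neq0$. For a suitable sign of $\epsilon$, they are not all real.

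The zeros in the strip, lifted to $\R$, thus form disjoint analytic graphs $k_i(E)$ over the interior of $I'$. There are such graphs, since $\nu>0$. Along each of them $E$ is a simple eigenvalue $\lambda(k)$ of $\mathsf H_{B(\omega)}(\kappa+k\gamma)$, and $k_i'=1/\lambda'$ with $0<|\lambda'|\leq M=4\pi\sum|t_j\gamma_j|$. Both signs of $\lambda'$ occur, because the number of eigenvalues below $E$ is periodic in $k$. So two of the graphs satisfy $(k_1-k_2)'\geq2/M$. If $r>M/|I'|$, then $k_1-k_2$ takes a value $n/r$ with $n\in\Z$. By \eqref{eq:period}, $k_2+n/r$ is also a graph of zeros, and it crosses $k_1$. This is a contradiction.

\medskip

\emph{Step 2: the quantitative bound.}

Consider the set of $\epsilon>0$ with the following property. For every $t\in\mathsf B$ there is a ball of radius $\epsilon$ inside $(S^1)^3\times I'$, in the variables $(\ee(\kappa_1),\ee(\kappa_2),\ee(\kappa_3),E)$, at each point of which some zero satisfies
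\[
1+\epsilon\leq|\ee(k_i)|^2<e^{4\pi y_*}.
\]
This set is non-empty by Step 1, the symmetry and continuity of the zeros, and the compactness of $\mathsf B$. It is a bounded interval. Let $\epsilon_0$ be its supremum.

The property is a first order formula over $\R$, in which the numbers of variables and of polynomials are bounded by absolute constants. The coefficients of $\cP$ lie in $\Z[\zeta]$ with $\zeta=\ee(1/(q_1r))$. We treat the real and imaginary parts of $\zeta$ as two more variables, determined by $\zeta^{q_1r}=1$ and a rational isolating box. Expanding the determinant, we see that all polynomials in the formula can be taken with integer coefficients, and with degrees and bit sizes at most $r^2$ for large $r$.

We use effective quantifier elimination \cite[Theorem 14.16]{BPR}: when the numbers of variables and polynomials are fixed, a formula is equivalent to a quantifier-free one whose degrees and bit sizes are polynomially bounded by the original ones. The boundary point $\epsilon_0$ is then a root of a non-zero integer polynomial of bit size at most $r^C$, with $C$ absolute. Cauchy's bound gives $\epsilon_0\geq\exp(-2r^C)$. By \eqref{eq:jensen}, the integral of $\ell$ is at least $c\,\epsilon_0^5/(q_1r)$.
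\end{proof}

\subsection{The criterion}

From now on $\tau=40C_0+3$, and $\|\cdot\|_\T$ denotes the distance to $\Z$. For $0<\delta\leq1/2$, let $\cD_\delta$ be the set of $\omega\in\R^2$ such that
\begin{equation}\label{eq:dioph}
\inf_{l\in\Z^2\setminus\{0\}}|l|^\tau\|l\cdot\omega\|_\T>\delta
\qquad\text{and}\qquad
\inf_{l\in\Z^2\setminus\{0\}}|l|^3\|l\cdot\omega\|_\T>0 .
\end{equation}
The second condition holds almost everywhere. The complement of $\cD_\delta$ in a unit square has measure $O(\delta)$.

\begin{proposition}\label{prop:criterion}
Let $I$ be an open interval, let $O\subset\R^2$ be an open set which meets $\cD_\delta$, and let $y_0>0$. Suppose that for each $E\in I$ and $\omega\in O\cap\cD_\delta$, the operator $H_{B(\omega)}(\iu y\gamma)-E$ is invertible for all but finitely many $y\in(0,y_0)$. Then $I\not\subset\sigma(H_{B(\omega)})$ for some $\omega\in O$.
\end{proposition}

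\begin{proof}
Since $\nu$ takes discrete values, it attains a minimum $\nu_*$ on the part of $\cR$ where $y<y_0$, $E\in I$ and $\omega\in O\cap\cD_\delta$. Let $(y_*,E_*,\omega_*)$ be a minimizer. We may take $e^{2\pi y_*}$ rational. Choose a compact interval $I'\subset I$ and a closed disc $O'\subset O$, centred at $E_*$ and $\omega_*$, such that $\{y_*\}\times I'\times O'\subset\cR$. On this set $\nu=\nu_*$.

If $\nu_*=0$, take $\omega\in O'$ of some level $r$. By \eqref{eq:jensen}, $P_{B(\omega)}(\cdot,E_*)$ has no real zero. Hence $E_*\notin\sigma(H_{B(\omega)})$, and we are done. We now exclude $\nu_*>0$.

Let $\psi\geq0$ be a non-zero Gevrey function of order $2$ supported in $I'$, and set
\[
\Phi(\omega)=\int\psi(E)\,\ell(y_*,E,\omega)\,dE,\qquad\omega\in O'.
\]
This function is Gevrey of order $4$ by Lemma \ref{lem:gevrey}. Indeed, the first term of $\ell$ contributes $\Tr(f(H_{B(\omega)}))$ with $f=\psi*\log|\cdot|$. In the second term, $R=\frac12\Tr(\log Z^*Z)$ and $Z^*Z\geq c>0$, so the logarithm may be replaced by a Gevrey function on $\R$. The third term is constant.

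Next, $\Phi=0$ on $O'\cap\cD_\delta$. For such $\omega$ and for $E\in I'$, the minimality of $\nu_*$ and the monotonicity of $\nu$ give $\partial_yR=\pi\nu_*$ for all but finitely many $y\in(0,y_*)$. The convex function $R$ is therefore affine on $[0,y_*]$, which means that $\ell=0$.

Let $\omega_r$ be a point of level $r$ with $|\omega_r-\omega_*|\leq C/r$. Let $\Delta$ be the disc with centre $\omega_r$ and radius $\rho=r^{-4C_0}$. We claim that $\Delta\cap\cD_\delta$ has positive measure for large $r$. If $\omega\in\Delta$ and $0<|l|\leq r^{1/5}$, then
\[
|l\cdot(\omega-\omega_*)|\leq C'r^{-4/5},\qquad\|l\cdot\omega_*\|_\T\geq cr^{-3/5}.
\]
The strict first inequality in \eqref{eq:dioph}, restricted to these $l$, thus passes from $\omega_*$ to $\omega$. The set of $\omega\in\Delta$ with $\|l\cdot\omega\|_\T\leq|l|^{-\tau}$ for some $|l|>r^{1/5}$ has measure $O(r^{-(\tau-2)/5})=o(\rho^2)$. This proves the claim.

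Some radius of $\Delta$ therefore contains infinitely many zeros of $\Phi$. Lagrange interpolation at $j$ of them gives $|\Phi(\omega_r)|\leq\rho^jC^{j+1}(j!)^3$ for every $j$. Taking $j$ to be a small multiple of $\rho^{-1/3}$, we find
\[
\Phi(\omega_r)\leq C\exp(-c\,r^{4C_0/3}).
\]
On the other hand, Lemma \ref{lem:lower} on an interval where $\psi$ is bounded below gives $\Phi(\omega_r)\geq c\exp(-r^{C_0})$. The two bounds are incompatible for large $r$.
\end{proof}

\section{The spectrum of a cocycle close to a constant}\label{sec:kam}

For a matrix-valued function on $\T^2$ let $|F|_\rho=\sum_l\|\hat F(l)\|e^{\rho|l|}$. Almost reducibility near constants is well known \cite{Eli,Cha}. We prove the form that we need, in which the smallness condition is polynomial in $\delta$.

\begin{lemma}\label{lem:kam}
For each $n$ there is $C_1$ with the following property. Let $\omega\in\cD_\delta$, let $A$ be a unitary $n\times n$ matrix, and let $|F|_\delta\leq\delta^{C_1}$. Define $\cM$ on $L^2(\T^2;\C^n)$ by
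\begin{equation}\label{eq:cocycle}
(\cM u)(\theta+\omega)=(A+F(\theta))u(\theta).
\end{equation}
Then $\sigma(\cM)$ is contained in at most $n$ circles centred at the origin.
\end{lemma}

\begin{proof}
Replacing $A+F$ by $S(\theta+\omega)^{-1}(A+F(\theta))S(\theta)$ does not change $\sigma(\cM)$. Let $\epsilon_j=\delta^{C_1(3/2)^j}$ and $\rho_j=\delta(40n)^{-j}$. We construct such conjugates $A_j+F_j$, where $A_j$ is constant, $\|A_j\|\leq3$, the eigenvalues of $A_j$ have moduli in $[1/2,2]$, and $|F_j|_{\rho_j}\leq\epsilon_j$.

We describe one step and drop the index $j$. Put $K=4\rho^{-1}\log(1/\epsilon)$ and $s=\epsilon^a$, where $a=a(n)>0$ is chosen below. Constants $C$ depend only on $n$. If $C_1$ is large, then at every step
\begin{equation}\label{eq:small}
ns<\delta(2nK)^{-\tau}.
\end{equation}

\emph{Resonances.} For eigenvalues $\mu,\mu'$ of $A$ and $|l|\leq K$, call $(\mu,\mu',l)$ resonant if $|\mu-\ee(l\cdot\omega)\mu'|\leq s$. Choose a spanning forest of the resulting graph on the eigenvalues. Assign vectors $m_\mu\in\Z^2$ with $|m_\mu|\leq(n-1)K$ such that $l=m_\mu-m_{\mu'}$ along its edges. Within a component, the numbers $\ee(-m_\mu\cdot\omega)\mu$ differ by at most $(n-1)s$. Any resonant triple thus satisfies $\|(l-m_\mu+m_{\mu'})\cdot\omega\|_\T\leq ns$, and \eqref{eq:small} forces $l=m_\mu-m_{\mu'}$.

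In particular, eigenvalues with different $m_\mu$ are more than $s$ apart. The spectral projection $P_m$ of $A$ onto the eigenvalues with $m_\mu=m$ therefore has norm at most $s^{-C}$.

\emph{Removal of non-resonant terms.} Let $F^{\rm res}$ be the sum of the terms $P_m\hat F(l)P_{m'}\ee(l\cdot\theta)$ with $|l|\leq K$ and $l=m-m'$. Let $F^{\rm nr}$ be the sum of the other terms with $|l|\leq K$. On each of the latter blocks, the map $Y\mapsto\ee(l\cdot\omega)YA-AY$ has norm at most $6$ and eigenvalues of modulus greater than $s$. Its inverse has norm at most $s^{-C}$. We can thus solve
\[
Y(\theta+\omega)A-AY(\theta)=F^{\rm nr}(\theta),\qquad|Y|_\rho\leq\epsilon s^{-C}.
\]
The modes of $F$ with $|l|>K$ contribute at most $\epsilon^3$ to $|F|_{\rho/2}$. Conjugation by $1+Y$ gives $A+F^{\rm res}+F'$ with $|F'|_{\rho/2}\leq\epsilon^2s^{-C}$.

\emph{Rotation.} Now conjugate by $S(\theta)=\sum_m\ee(m\cdot\theta)P_m$. For $\rho'=\rho/(40n)$ we have $|S^{\pm1}|_{\rho'}\leq s^{-C}\epsilon^{-1/10}$. The function $A+F^{\rm res}$ becomes a constant matrix within $\epsilon s^{-C}$ of $\sum_m\ee(-m\cdot\omega)AP_m$. The modulus of each of its eigenvalues is within $(\epsilon s^{-C})^{1/n}$ of the modulus of an eigenvalue of $A$. A unitary triangularization and a diagonal scaling, with condition number at most $s^{-C}$, make its off-diagonal part of norm at most $1$.

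The new perturbation is at most $\epsilon^{9/5}s^{-C}$ in the norm $|\cdot|_{\rho'}$. We choose $a$ so that $s^{-C}\leq\epsilon^{-1/10}$. The new perturbation is then at most $\epsilon^{3/2}$, and for large $C_1$ the total drift of the moduli is less than $1/2$. This completes the construction.

For the constant matrix $A_j$, the operator \eqref{eq:cocycle} is the direct sum of the matrices $\ee(-l\cdot\omega)A_j$. Its resolvent at $z$ is bounded by $C\max_\mu\big||z|-|\mu|\big|^{-n}$, for $z$ in a bounded set. So $\{|z|:z\in\sigma(\cM)\}$ is covered by $n$ intervals of length $C\epsilon_j^{1/n}$ for every $j$. It therefore has at most $n$ points.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

Fix $B_0=v/q\in\mathcal Q$ and a lower edge $E_0$. Choose $\gamma\in\Z^3$ with $\gamma\cdot v=1$ and with distinct $|\gamma_j|$. This is possible because the affine lattice $\{\gamma\cdot v=1\}$ is not covered by finitely many planes through the origin. Let $a_1,a_2$ be a basis of $\gamma^\perp\cap\Z^3$ with $a_1\times a_2=\gamma$. Let $Q$ be a large common multiple of the four numbers $v_1\pm v_2\pm v_3$, and put
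\[
q_1=qQ-1,\qquad h=q/q_1 .
\]
The assumptions of Section \ref{sec:plane} hold, and $B(\omega)\to B_0$ as $h\to0$, uniformly for bounded $\omega$. We shall apply Proposition \ref{prop:criterion} with
\begin{equation}\label{eq:param}
O=\{|\omega|<h^2\},\qquad y_0=h^3,\qquad\delta=h^5,
\end{equation}
and with an interval $I$ at distance $O(h)$ from $E_0$. The area of $O$ is much larger than $\delta$, so $O$ meets $\cD_\delta$. All constants below are independent of $h$, $\omega\in O$ and $E\in I$.

\subsection{A semiclassical representation}

On $L^2(\R)$ let $\hat X_1=x$, $\hat X_2=\frac{\iu h}{2\pi}\partial_x$ and $W(\xi)=\ee(\xi\cdot\hat X)$, so that
\[
W(\xi)W(\xi')=\ee\big(h(\xi_1\xi_2'-\xi_2\xi_1')\big)W(\xi')W(\xi).
\]
We denote by $\Op$ the Weyl quantization, which maps $\ee(\xi\cdot X)$ to $W(\xi)$. We use the usual calculus for symbols which are bounded with all their derivatives \cite{DS}.

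Put $b_1=-B_0\times a_2$, $b_2=B_0\times a_1$, and define on $L^2(\R;\C^q)$
\[
\cH(k)=\Op\big(\mathsf h(X,k+\omega\cdot X)\big),\qquad 
\mathsf h(X,k)=\mathsf H_{B_0}(X_1b_1+X_2b_2+k\gamma).
\]
This is the expression \eqref{eq:H} for $\kappa=k\gamma$, with $U_j$ replaced by $u_j\otimes W(\beta_{1,j},\beta_{2,j})$, where $\beta_i=b_i+\omega_i\gamma$. These unitaries satisfy \eqref{eq:ccr} for the field $B_0+h\,\beta_1\times\beta_2$. Since $qb_1,qb_2,\gamma$ is the basis dual to $a_1,a_2,v$, this field is
\[
\frac vq+\frac q{q_1}\Big(\frac v{q^2}-\frac{\omega_1a_1+\omega_2a_2}q\Big)=B(\omega).
\]
The direct sum of these representations over real $k$ is faithful. Indeed, gauge transformations act on it by phase space translations and shifts of $k$, so its kernel is gauge invariant. If $A$ is in the kernel, so is the gauge average $\Tr(A^*A)1$ of $A^*A$, and $A=0$. Consequently,
\begin{equation}\label{eq:faithful}
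H_{B(\omega)}(\iu y\gamma)-E\text{ is invertible}\iff\cH(k+\iu y)-E\text{ is invertible for all }k\in\T .
\end{equation}

Let $T_1=u^{-a_2}\otimes W(0,1/h)$ and $T_2=u^{a_1}\otimes W(-1/h,0)$. They commute, because $1/q+1/h=Q$ is an integer. For $m\in\Z^2$ put $T^m=T_1^{m_1}T_2^{m_2}$. By \eqref{eq:cov},
\begin{equation}\label{eq:T}
T^m\hat XT^{-m}=\hat X-m,\qquad T^m\cH(k)T^{-m}=\cH(k-m\cdot\omega).
\end{equation}

\subsection{Single-well operators and the choice of the energy}

Fix $\eta>0$ such that $(E_0-4\eta,E_0)$ misses $\sigma(H_{B_0})$. By Proposition \ref{prop:edges}, the set of $(X,k)\in\R^2\times\T$ where $\mathsf h$ has the eigenvalue $E_0$ is finite modulo translations of $X$ by $\Z^2$. We call the points of its projection to $\R^2$ \emph{wells}. We label them as $X^{(j)}+m$ by $\alpha=(j,m)$, where $j$ takes finitely many values and $m\in\Z^2$.

Choose smooth compactly supported cut-offs $0\leq\chi_\alpha\leq1$ with disjoint supports, such that $\chi_\alpha=1$ near the well $\alpha$ and $\chi_{(j,m)}=\chi_{(j,0)}(\cdot-m)$. We fill all the wells, or all but one:
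\[
\cH_\infty(k)=\cH(k)+\eta\sum_\alpha\Op(\chi_\alpha),\qquad\cH_\alpha(k)=\cH_\infty(k)-\eta\Op(\chi_\alpha).
\]
For $E$ near $E_0$ and $k$ in a fixed strip around the real axis, $\cH_\infty(k)-E$ is elliptic. For small $h$, its inverse is a pseudodifferential operator with uniformly bounded symbol. We abbreviate the index $(j,0)$ to $j$.

We use the harmonic approximation in the following standard form. For scalar symbols see \cite[Chapter 14]{DS} or \cite[Section 4.3]{CV}. The reduction of a system to a scalar operator near a simple eigenvalue is carried out in \cite{HS}.

\begin{quote}
Let a Hermitian matrix symbol be bounded with all its derivatives, and let its eigenvalues stay away from a number $E_-$. Assume that its lowest eigenvalue above $E_-$ attains its minimum $g$ at a single point, is simple there with non-degenerate Hessian, and stays away from $g$ outside any neighbourhood of that point. Then, for small $h$, the spectrum of the quantized operator above $E_-$ starts with a simple eigenvalue $\lambda\sim g+hg_1+h^2g_2+\cdots$, at distance at least $c_0h$ from the rest of the spectrum. Each $g_i$ is a smooth function of finitely many derivatives of the symbol at the minimum. The estimates are uniform in families which satisfy the hypotheses uniformly.
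\end{quote}

For $\omega=0$, the symbol of $\cH_j(k)$ has the eigenvalue $E_0$ only when $X=X^{(j)}$ and $k$ belongs to a finite set. Surround the points of this set by small disjoint closed intervals, which we call \emph{valleys}. For real $k$ outside the valleys, $\cH_j(k)-E$ is elliptic when $E$ is near $E_0$. In a valley, Proposition \ref{prop:edges}(ii) allows us to apply the harmonic approximation with $E_-=E_0-2\eta$, because $b_1$ and $b_2$ span $v^\perp$. It gives a simple eigenvalue
\[
\lambda(k)=p(k,\omega)+O(h^4),\qquad p=g+hg_1+h^2g_2+h^3g_3,
\]
where $g$ and the $g_i$ are smooth in $(k,\omega)$. Primes will denote derivatives in $k$.

By analytic perturbation theory, $\lambda$ and its eigenprojection extend to the complex disc of radius $ch$ around each point of the valley. There the projection is bounded and $\lambda$ varies by $O(h)$. On a smaller disc, $\lambda'=O(1)$ and $\lambda''=O(1/h)$. Interpolating the last bound with $\lambda-p=O(h^4)$, we obtain
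\begin{equation}\label{eq:deriv}
\lambda'=p'+O(h^{3/2})\qquad\text{for real }k .
\end{equation}

The function $g(\cdot,0)-E_0$ is analytic and has an isolated zero, of some finite order $2m_0$. If the valley is small enough, $\partial_k^{2m_0}p$ does not vanish in it, so $p'$ takes each value fewer than $2m_0$ times. For $\omega=0$ and $c_1>0$, the set $\{|p'|\leq c_1h\}$ thus consists of a bounded number of intervals. Each is mapped by $p$ onto an interval of length at most $c_1h$.

Let $E_1=E_0+O(h)$ be the minimum of $p(\cdot,0)$ over all $j$ and all valleys. If $c_1$ is fixed and small, we can choose
\[
E_h\in[E_1+c_0h/8,\,E_1+c_0h/4]
\]
at distance greater than $c_1h$ from all these image intervals. We set $I=(E_h-h^2,E_h+h^2)$.

\begin{lemma}\label{lem:well}
Let $E\in I$ and $\omega\in O$. In the strip $|\Im k|\leq y_0$, the function $(\cH_j(k)-E)^{-1}$ has a bounded number of poles modulo $\Z$. They are real and simple, with rank one residues of norm $O(1/h)$. On the boundary of the strip its norm is $O(h^{-4})$.
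\end{lemma}

\begin{proof}
Only the valleys need attention. There $E$ lies at distance at least $c_0h/2$ from the spectrum of $\cH_j(k)$ other than $\lambda(k)$, so the reduced resolvent is $O(1/h)$ in the strip.

Changing $\omega$ within $O$ changes $p$ and $p'$ by $O(h^2)$. By \eqref{eq:deriv} and the choice of $E_h$, every real $k$ in a valley satisfies $|\lambda(k)-E|\geq c_1h/2$ or $|\lambda'(k)|\geq c_1h/2$. Since $\lambda(k+\iu y)=\lambda(k)+\iu y\lambda'(k)+O(y^2/h)$, in both cases
\[
|\lambda(k+\iu y)-E|\geq ch|y|,\qquad|y|\leq y_0 .
\]
This proves everything except the bound on the number of poles. At consecutive solutions of $\lambda(k)=E$ the signs of $\lambda'$ alternate, and so do those of $p'$. A valley therefore contains at most $2m_0$ solutions.
\end{proof}

\subsection{Reduction to a cocycle}

Let $z=\ee(k)$ and write $\cH(k)-E=\sum_{|i|\leq d}\Gamma_iz^i$. By the choice of $\gamma$, the coefficients $\Gamma_{\pm d}$ are non-zero multiples of unitaries. The transfer operator on $L^2(\R;\C^q)^{2d}$ is
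\[
\cL(\psi_{-d},\dots,\psi_{d-1})=(\psi_{-d+1},\dots,\psi_d),\qquad\text{where }\sum_i\Gamma_i\psi_i=0 .
\]
Eliminating all components except $\psi_0$, we see that $z-\cL$ is invertible if and only if $\cH(k)-E$ is. In that case
\begin{equation}\label{eq:companion}
(z-\cL)^{-1}=A_0(z)+A_1(z)(\cH(k)-E)^{-1}A_2(z),
\end{equation}
where the $A_i$ are Laurent polynomials with bounded pseudodifferential coefficients.

Define $\cL_\infty$ and $\cL_\alpha$ in the same way, and denote their resolvents by $\cG_\infty(z)$ and $\cG_\alpha(z)$. We have
\[
\cL=\cL_\infty+\sum_\alpha V_\alpha,\qquad V_\alpha=\cL_\alpha-\cL_\infty,
\]
and the only non-zero entry of $V_\alpha$ is $\eta\,\Gamma_d^{-1}\Op(\chi_\alpha)$. The unitaries $(\mathbf T^m\psi)_i=\ee(-i\,m\cdot\omega)T^m\psi_i$ form a representation of $\Z^2$. By \eqref{eq:T},
\begin{equation}\label{eq:LT}
\cL\mathbf T^m=\ee(-m\cdot\omega)\mathbf T^m\cL,\qquad\cL_{(j,m)}\mathbf T^m=\ee(-m\cdot\omega)\mathbf T^m\cL_j .
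\end{equation}
Let $\mathbb A$ be the closed annulus $\{\ee(k):|\Im k|\leq y_0\}$.

\begin{lemma}\label{lem:reduction}
Let $E\in I$, $\omega\in O$, and let $h$ be small. Then $\sigma(\cL)\cap\mathbb A$ is the spectrum of an operator of the form \eqref{eq:cocycle}, where $n$ is bounded independently of $h$, $A$ is unitary, and $|F|_\delta=O(h^\infty)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the wells decouple.} Let $\alpha=(j,m)$ and $\beta=(j',m')$ be different, and let $Y$ be a pseudodifferential operator with bounded symbol. Since the cut-offs have disjoint supports,
\begin{equation}\label{eq:local}
\|V_\alpha YV_\beta\|\leq C_Nh^N\langle m-m'\rangle^{-N}\qquad\text{for all }N,
\end{equation}
and likewise with $V_\alpha$ or $V_\beta$ replaced by its adjoint. For $z\in\partial\mathbb A$ put
\[
K_\alpha=\cG_\alpha-\cG_\infty=\cG_\infty V_\alpha\cG_\alpha=\cG_\alpha V_\alpha\cG_\infty .
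\]
By Lemma \ref{lem:well}, \eqref{eq:companion} and \eqref{eq:LT}, both $\cG_\alpha$ and $K_\alpha$ are $O(h^{-4})$. By \eqref{eq:local}, the operators $K_\alpha^*K_\beta$, $K_\alpha K_\beta^*$ and $V_\beta K_\alpha$ obey the bound in \eqref{eq:local}. The Cotlar--Stein lemma shows that $\sum K_\alpha$ converges strongly and is $O(h^{-4})$. Moreover,
\[
(z-\cL)\Big(\cG_\infty+\sum_\alpha K_\alpha\Big)=1-\sum_{\beta\neq\alpha}V_\beta K_\alpha=1+O(h^\infty).
\]
For the last estimate we apply Cotlar--Stein for each fixed relative position of $\alpha$ and $\beta$, and then sum over these positions. The product in the opposite order is treated in the same way. Hence
\begin{equation}\label{eq:resolvent}
(z-\cL)^{-1}=\cG_\infty+\sum_\alpha K_\alpha+O(h^\infty)=O(h^{-4}),\qquad z\in\partial\mathbb A .
\end{equation}

Let $\Pi$ and $\Pi_\alpha$ be the Riesz projections of $\cL$ and $\cL_\alpha$ for $\mathbb A$. Since $\cG_\infty$ is holomorphic in $\mathbb A$, integration of \eqref{eq:resolvent} gives
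\begin{equation}\label{eq:riesz}
\Pi=\sum_\alpha\Pi_\alpha+O(h^\infty).
\end{equation}
The annulus is rotation invariant. By \eqref{eq:LT}, $\Pi$ therefore commutes with $\mathbf T^m$, and $\Pi_{(j,m)}=\mathbf T^m\Pi_j\mathbf T^{-m}$.

\medskip

\emph{Step 2: a basis for the range of $\Pi$.} By Lemma \ref{lem:well} and \eqref{eq:companion}, each $\Pi_j$ is a sum of rank one eigenprojections $|\phi_a\rangle\langle\tilde\phi_a|$. The corresponding eigenvalues $z_a$ have modulus one, and we can take $\|\phi_a\|=1$ and $\|\tilde\phi_a\|=O(1/h)$. We number these projections, for all $j$ together, by $a=1,\dots,n$. The number $n$ is bounded. Let $A=\mathrm{diag}(z_1,\dots,z_n)$.

We call a vector \emph{negligible} if it is $O(h^\infty)$ after applying any polynomial in $\hat X$. The identities
\[
\phi_a=\cG_\infty(z_a)V_j\phi_a,\qquad\tilde\phi_a=\cG_\infty(z_a)^*V_j^*\tilde\phi_a
\]
show that, up to negligible vectors, $\phi_a$ and $\tilde\phi_a$ are microlocalized in any fixed neighbourhood of the support of $\chi_j$. In particular $(\cL-z_a)\phi_a$ is negligible.

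Define maps $J,\tilde J$ on $\ell^2(\Z^2;\C^n)$ by
\[
J(\delta_m\otimes e_a)=\mathbf T^m\phi_a,\qquad\tilde J(\delta_m\otimes e_a)=\mathbf T^m\tilde\phi_a .
\]
Scalar products of these vectors for different wells obey the bound in \eqref{eq:local}. Within one well the two families are biorthogonal. Also, the map built in the same way from negligible vectors has norm $O(h^\infty)$, since the identity $[\hat X_i,\mathbf T^m]=m_i\mathbf T^m$ makes its Gram matrix decay rapidly. The Schur test and \eqref{eq:riesz} now give $\|J\|,\|\tilde J\|=O(1/h)$ and
\begin{equation}\label{eq:J}
\tilde J^*J=1+O(h^\infty),\qquad J\tilde J^*=\Pi+O(h^\infty),\qquad\cL J=J\cM_0+O(h^\infty),
\end{equation}
where $\cM_0(\delta_m\otimes e_a)=\ee(-m\cdot\omega)z_a\,\delta_m\otimes e_a$.

We now replace $\phi_a$ and $\tilde\phi_a$ by their images under $1_{[0,R_0]}(\hat X_1^2+\hat X_2^2)$, with $R_0$ fixed and large. The change is negligible, so \eqref{eq:J} still holds. Put
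\[
N_0=\tilde J^*\Pi J=1+O(h^\infty),\qquad N_1=\tilde J^*\Pi\cL J=\cM_0+O(h^\infty).
\]
The map $\Pi J$ has the left inverse $N_0^{-1}\tilde J^*$. It maps onto the range of $\Pi$, because $\Pi J\tilde J^*\Pi=\Pi+O(h^\infty)$. So the restriction of $\cL$ to that range is similar to $\cM=N_0^{-1}N_1$.

We pass to Fourier series $u(\theta)=\sum u_m\ee(m\cdot\theta)$. By \eqref{eq:LT}, $N_0$ becomes multiplication by a matrix function $N_0(\theta)$, and $N_1$ becomes $u\mapsto N_1(\theta)u(\theta-\omega)$. Thus $\cM$ has the form \eqref{eq:cocycle}, with $A+F(\theta-\omega)=N_0(\theta)^{-1}N_1(\theta)$. All Fourier coefficients of $N_0-1$ and $N_1-A$ are $O(h^\infty)$.

\medskip

\emph{Step 3: analyticity.} We use a Combes--Thomas argument. Let $\xi\in\C^2$ with $|\xi|\leq h^4$. Conjugation by $e^{\xi\cdot\hat X}$ multiplies each Weyl operator in $\cL$ by a scalar $1+O(h^5)$. By \eqref{eq:resolvent}, the resolvent of the conjugated operator is holomorphic in $\xi$ and remains $O(h^{-4})$ on $\partial\mathbb A$. The conjugates of $\Pi$ and $\Pi\cL$ are therefore $O(h^{-4})$.

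If $\phi$ is one of the truncated vectors, then creation and annihilation operators give $\|(\xi\cdot\hat X)^i\phi\|\leq(C|\xi|)^i(R_0+ih)^{i/2}\|\phi\|$ for all $i\geq0$. Summing the exponential series, we get $\|e^{\xi\cdot\hat X}\mathbf T^m\phi\|\leq Ce^{\xi\cdot m}\|\phi\|$ for real $\xi$.

Choosing $\xi$ parallel to $m$, we conclude that the $m$-th Fourier coefficients of $N_0$ and $N_1$ are $O(h^{-5}e^{-h^4|m|})$. We take the geometric mean of this bound and the one from Step 2. The coefficients of $N_0-1$ and $N_1-A$ are then $O(h^\infty)e^{-h^4|m|/2}$. Since $\delta=h^5$ and $|\cdot|_\delta$ is an algebra norm, $|F|_\delta=O(h^\infty)$.
\end{proof}

\subsection{End of the proof}

Let $h$ be small, $E\in I$ and $\omega\in O\cap\cD_\delta$. By Lemmas \ref{lem:reduction} and \ref{lem:kam}, $\sigma(\cL)\cap\mathbb A$ lies on finitely many circles centred at the origin. By \eqref{eq:faithful}, the hypothesis of Proposition \ref{prop:criterion} holds. We obtain $\omega\in O$ and $E''\in I$ with $E''\notin\sigma(H_B)$, where $B=B(\omega)$.

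It remains to find spectrum on both sides of $E''$. Choose $j$ and $k$ with $p(k,0)=E_1$. Then $\cH_j(k)$ has an eigenvalue $\lambda=E_1+O(h^2)$. Its normalized eigenfunction satisfies $\psi=\eta(\cH_\infty(k)-\lambda)^{-1}\Op(\chi_j)\psi$, and hence $(\cH(k)-\lambda)\psi=O(h^\infty)$. By \eqref{eq:faithful} there is $E'\in\sigma(H_B)$ with $E'=E_1+O(h^2)$. For small $h$ we have $E'<E''$, and both numbers are $E_0+O(h)$.

By Proposition \ref{prop:edges}(i), the band starting at $E_0$ is not flat, so $\sigma(H_{B_0})$ contains a point of $(E_0,E_0+\epsilon)$. By continuity of the spectrum, $\sigma(H_B)$ contains a point $E'''$ which tends to it as $h\to0$. For small $h$, all assertions of the theorem hold. \qed

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

For $x\in\mathbb Q$ let $\Omega_x$ be the open set of fields with $x\notin\sigma(H_B)$ and $x<\max\sigma(H_B)$. The function
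\[
E_x(B)=\min\big(\sigma(H_B)\cap(x,\infty)\big)
\]
is continuous on $\Omega_x$, and every lower edge is of this form. For $N\geq1$ let $G_{x,N}$ be the set of $B\in\Omega_x$ for which $\sigma(H_B)\cap[E_x(B),E_x(B)+1/N)$ is disconnected. It is open, by continuity of the spectrum.

It is also dense in $\Omega_x$. Every non-empty open subset of $\Omega_x$ contains an integer translate $B_0$ of a point of $\mathcal Q$. Apply Theorem \ref{thm:local} with $E_0=E_x(B_0)$. For small $\epsilon$, the resulting field $B$ lies in the given open set, and $x<E'<E''<E'''<E_x(B)+1/N$. Hence $B\in G_{x,N}$.

The sets $\Omega_x\setminus G_{x,N}$ are therefore nowhere dense. The complement of the union of their closures is a dense $G_\delta$ set. Let $B$ belong to it, and let $E$ be a lower edge of $\sigma(H_B)$. Then $(E,E+1/N)$ contains a gap for every $N$, so each neighbourhood of $E$ contains infinitely many gaps. The same holds at the other edges, because $\sigma(H_B)=-\sigma(H_B)$. This proves (i).

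Having at least $N$ gaps is an open condition, by continuity of the spectrum. It holds on a dense set by (i). This proves (ii). \qed

\end{document}
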